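\documentclass[prd,twocolumn,floatfix]{revtex4}
\usepackage{amssymb,amsmath,bm}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\sgn}{\mathrm{sgn}}

\begin{document}
\title{Modified gravity: how Birkhoff's theorem fails in DGP, and by how much}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study static spherical sources in the Dvali-Gabadadze-Porrati model (DGP), taking the bulk equations into account. In the full nonlinear theory, with no boundary condition far from the brane, we prove that the interior of a mass shell is never force-free. We also prove, under an explicit nondegeneracy condition, that the metric in any thin layer outside a fluid star determines its whole density profile. For weak isolated sources we obtain the interior force in closed form, including Vainshtein screening. It points toward the shell on the self-accelerating branch, but reverses near the wall of a small enough shell on the normal branch. To leading order, exterior mass changes the acceleration at radius $r$ by at most $(2r/3r_0)\int G\,dM(s)/s^2$, where $r_0$ is the crossover scale.
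\end{abstract}
\maketitle

\section{Introduction}

When a galaxy is weighed by the orbits around it, Birkhoff's theorem (BT) is used twice. In General Relativity (GR) it guarantees that (a) the field outside a spherical body reveals only its total mass, and (b) a surrounding spherical shell exerts no force. In a modified theory of gravity one needs to know whether these properties survive, and how large the error is if they do not.

The DGP braneworld \cite{DGP} is a natural place to ask. It has self-accelerating cosmologies \cite{Deffayet}, and it approaches GR within the Vainshtein radius of a source \cite{Gruzinov,LS}. Its equations on the brane do not close, however. In spherical symmetry they leave free a function $g(r)$, which measures the gradient of the potential normal to the brane. Lue and Starkman \cite{LS} set $g=0$, and Gabadadze and Iglesias \cite{GI} closed the system with a different ansatz. Dai, Maor and Starkman \cite{DMS} solved the weak-field brane equations for arbitrary $g$. Using a dimensional model for it, they argued that both (a) and (b) are likely to fail badly. They left open whether the bulk actually requires a force inside a shell.

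Work that does solve the bulk has mostly pointed the other way. Tanaka \cite{Tanaka} and Koyama and Silva \cite{KS} found that normal derivatives are small when the bulk is regular. Once these derivatives are dropped, the force depends only on the enclosed mass. BT is then said to hold effectively \cite{Falck}, and a test particle in a shell feels nothing \cite{BH}. Refs.~\cite{Tanaka,Scoccimarro} retain the normal derivatives in the linear terms of the equations, but not in the nonlinear ones.

We settle the question in two steps. First we show, with no approximation, that (b) fails for every smooth bulk. We also show that (a) is replaced by its opposite: for nondegenerate fluid sources, the exterior field determines the entire mass distribution. Then we compute $g(r)$ and the force for weak isolated sources. The function $g$ has the opposite sign to the model of \cite{DMS}, and is smaller by a factor of order $\sqrt{GM/R}$ for a shell of mass $M$ and radius $R$. Even so, terms quadratic in $g$ control the interior force when $R\ll\sqrt{GMr_0}$, and they can reverse it.

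Section \ref{geo} contains the field equations, the two exact results and the weak-field limit. In section \ref{shells} we determine $g(r)$ and apply it to one shell and to several. Section \ref{con} gives our conclusions.

\section{Geometry of the brane and the bulk}
\label{geo}

The DGP bulk is five-dimensional, Ricci-flat and $Z_2$ symmetric about the brane. We use signature $(-++++)$, write $\kappa=8\pi G$, and set the crossover scale $r_0$ to one except where it is displayed. The junction condition is
\be
G^{(4)\mu}{}_\nu-\big(K^\mu{}_\nu-K\delta^\mu_\nu\big)=\kappa T^\mu{}_\nu-\Lambda\delta^\mu_\nu ,
\label{junction}
\ee
where $\Lambda$ accounts for a brane tension and $T^\mu{}_\nu={\rm diag}(-\rho,p_r,p_\perp,p_\perp)$. Near the brane, which lies at $z=0$, a static spherical metric takes the form
\be
ds^2=-N^2dt^2+A^2dr^2+B^2d\Omega^2+dz^2 ,\quad z\ge0 ,
\label{metric}
\ee
with $B(r,0)=r$. By a solution we mean a metric that satisfies \eqref{junction}, is Ricci-flat in a connected neighborhood of the brane, and is smooth up to the brane. We require $N$ and $A$ to be finite and positive at the radii considered. Nothing is assumed about the rest of the bulk.

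Primes denote $\partial_r$ and dots denote $\partial_z$. On the brane we define
\begin{gather}
f=A^{-2}=1-r^2q,\qquad \nu=N'/N, \nonumber\\
k_t=\dot N/N,\quad k_r=\dot A/A,\quad k=\dot B/B ,
\end{gather}
so that $K^\mu{}_\nu={\rm diag}(k_t,k_r,k,k)$. The $tt$ and $rr$ components of \eqref{junction} are
\begin{align}
r^{-2}(r^3q)'-k_r-2k&=\kappa\rho+\Lambda , \label{tt}\\
-q+2f\nu/r+k_t+2k&=\kappa p_r-\Lambda . \label{rr}
\end{align}
The bulk $zr$ equation is $\nabla_\mu K^\mu{}_r=K'$, or
\be
(k_t+2k)'+\frac2r(k-k_r)+\nu(k_t-k_r)=0 .
\label{zr}
\ee
The $zz$ equation is $R^{(4)}=K^2-K_{\mu\nu}K^{\mu\nu}$. With the trace of \eqref{junction} it gives
\be
K^2-K_{\mu\nu}K^{\mu\nu}-3K=\kappa(\rho-p_r-2p_\perp)+4\Lambda .
\label{zz}
\ee

We will use one general property of the bulk. Replacing $-dt^2$ by $+dt^2$ in \eqref{metric} gives a Riemannian Ricci-flat metric. By the theorem of DeTurck and Kazdan \cite{DK}, a smooth Riemannian Einstein metric in dimension three or more is real analytic in harmonic coordinates and in geodesic normal coordinates. The bulk is therefore analytic for $z>0$, although it need not be analytic at the brane.

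\subsection{Vacuum solution}

The de Sitter background with Hubble rate $H$ has the flat bulk
\be
ds^2=(1+hz)^2ds^2_{\rm dS}+dz^2 ,\qquad h=\pm H .
\label{background}
\ee
On the brane $N^2=f=1-h^2r^2$ and $k_t=k_r=k=h$, with $\Lambda=3(h^2-h)$. We define
\be
\beta=1-2hr_0
\ee
and assume $\beta\ne0$. The normal branch has $\beta>0$ and includes Minkowski space. The self-accelerating branch has $\beta<0$, with $\beta=-1$ when $\Lambda=0$.

We measure departures from the background by
\begin{gather}
g=k_t-h,\quad x=k-h,\quad y=k_r-h, \nonumber\\
u=x+g/2 .
\end{gather}
For weak fields $g$ is the free function of \cite{DMS}. Equations \eqref{zr} and \eqref{zz} become
\be
ru'=y-x+\tfrac12 r\nu\,(y-g),
\label{codazzi}
\ee
\begin{multline}
2\big[gy+2x(g+y)+x^2\big]-3\beta(g+y+2x)\\
=\kappa(\rho-p_r-2p_\perp).
\label{gauss}
\end{multline}

For a solution with a regular center, the enclosed mass and the average over a ball are
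\be
M(r)=4\pi\!\int_0^r\!\rho\,s^2ds,\quad \av{X}=\frac3{r^3}\!\int_0^r\! X s^2ds .
\ee
Equation \eqref{tt} integrates to $q=h^2+2GM/r^3+\av{y+2x}/3$. A particle released from rest has $d^2r/d\tau^2=-f\nu$. In an empty region \eqref{rr} therefore gives
\begin{gather}
\frac{d^2r}{d\tau^2}=H^2r-\frac{GM(r)}{r^2}+F(r), \nonumber\\
F=r\Big(u-\frac16\av{y+2x}\Big).
\label{force}
\end{gather}
All of these equations are exact. In GR one has $F=0$, so $F$ is the anomalous force per unit mass, counted positive outward.

\subsection{The interior of a shell}
\label{interior}

Consider a solution with an empty cavity around a regular center. Suppose that further out there is an empty interval of radii where $M\ne0$. The matter in between is arbitrary. We will show that {\it $F$ cannot vanish identically in any ball around the center.} We suppose that it does, and reach a contradiction in three steps.

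First we show that the brane is unperturbed near the center. Let $U=(g,x,y)$. The condition $F=0$ means $\av{y+2x}=6u$, and hence $y+2x=6u+2ru'$. Since $r\nu=O(r^2)$, Eq.~\eqref{codazzi} turns this into
\be
4x-y=6u+O(r^2|U|).
\label{center}
\ee
At $r=0$ regularity gives $x=y$, so \eqref{center} gives $g=-x$. The quadratic terms in \eqref{gauss} then cancel, leaving $\beta x=0$. Thus $U(0)=0$.

As $r\to0$, Eq.~\eqref{gauss} now reads $y=-2u+o(|U|)$. Equation \eqref{center} gives $x=u+o(|U|)$, and so $g=2(u-x)=o(|U|)$. It follows that $|U|=O(|u|)$, and \eqref{codazzi} becomes
\be
ru'=\big(-3+o(1)\big)u .
\ee
Hence $u^2$ is nonincreasing near the center. Since $u(0)=0$, we have $U=0$ in some ball. There $q=h^2$ and $f\nu=-h^2r$. After a rescaling of $t$, the induced metric and extrinsic curvature are those of \eqref{background}.

Next we show that the bulk is flat. Along this ball, extend the metric to small negative $z$ by \eqref{background}. The tangential vacuum equations express the second $z$ derivative of the metric through the metric, its first $z$ derivative and their tangential derivatives. By induction all $z$ derivatives match at $z=0$, so the extended metric is smooth and Ricci-flat. It is therefore analytic. Its curvature vanishes for $z<0$, and so it vanishes throughout the connected bulk. By continuity the bulk curvature also vanishes at the brane, at all radii.

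Finally we show that a flat bulk forces $M=0$ in every empty interval. For a hypersurface of flat space, the uncontracted Gauss and Codazzi equations give
\begin{gather}
q=k^2,\qquad f\nu/r=-k_tk, \nonumber\\
k_r=(rk)',\qquad k_t'=\nu(k_r-k_t).
\label{flat}
\end{gather}
Put $w=k-1/2$. Then \eqref{tt} integrates from the center to
\be
w^2=\frac{\beta^2}{4}+\frac{2GM(r)}{r^3}.
\ee
In the outer empty interval $M$ is a nonzero constant. There $2rww'=-3(w^2-\beta^2/4)\neq0$, so neither $w$ nor $w'$ vanishes. We can find $k_r$ from $k_r=k+rw'$. We can find $k_t$ from \eqref{rr}, which now reads $2wk_t=\Lambda+2k-k^2$. The two results coincide:
\be
k_r=k_t=\frac12-\frac w2+\frac{3\beta^2}{8w}.
\label{equal}
\ee
The last of Eqs.~\eqref{flat} then requires $k_t'=0$. But differentiating \eqref{equal} gives
\be
k_t'=-\Big(\frac12+\frac{3\beta^2}{8w^2}\Big)w'\ne0 .
\ee
This contradiction proves the claim.

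The argument holds on both branches and for fields of any strength. No choice of conditions deep in the bulk can restore property (b). In particular, the force-free cavity that follows from $g=0$ in \cite{LS} is never exact.

\subsection{The exterior of a source}
\label{exterior}

To recover a source from its exterior we must know something about its stresses. Otherwise we could push a piece of the brane inside the source slightly into the bulk, and read off a new $T^\mu{}_\nu$ from \eqref{junction}. We assume
\be
p_r=\lambda p_\perp
\label{stress}
\ee
with constant $\lambda$. The case $\lambda=1$ covers all perfect fluids, whatever their equation of state. The case $\lambda=0$ covers shells held up by tangential stress. In GR each class contains infinitely many density profiles with the same exterior. Define
\be
D=\begin{cases}k_t+k-1, & \lambda\ne0,\\
k_t+k-1+r\nu\,(k-\tfrac12), & \lambda=0 .\end{cases}
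\label{D}
\ee

Take two solutions with the same $G$, $r_0$, $\Lambda$ and $\lambda$, defined on an open interval $I$ of positive radii. Assume that one of them has $D\ne0$ on $I$. We will show that {\it if their brane metrics agree on an open subinterval where both are empty, then their metrics, densities and pressures agree on all of $I$.} The proof treats the brane as a curve moving through a given bulk, as is done for special bulks in \cite{Creek}. Here the bulk is fixed by the exterior data.

We need the unique continuation theorem of Anderson and Herzlich (Theorem 1.1 of \cite{AH}, whose proof is local; see also \cite{Biquard}). Suppose two smooth Riemannian Ricci-flat metrics have the same induced metric and extrinsic curvature on an open piece of the boundary. Then they are isometric near that piece, by a map that fixes it.

On the empty subinterval, \eqref{junction} determines $K^\mu{}_\nu$ from the brane metric. The theorem therefore shows that $N$, $A$ and $B$ agree there for small $z$. Let $J\subset I$ be the largest open interval that contains this subinterval and has the same property. Suppose that $J$ has an endpoint $r_1$ in $I$.

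We first build common coordinates near $r_1$. The $(r,z)$ surface is totally geodesic in the bulk. Along its geodesics, $N$, $B$ and the Gaussian curvature are analytic as long as $z>0$. So are solutions of the Jacobi equation, such as $A$ along a line of constant $r$. The two solutions thus agree on the whole $J$ side of a small rectangle $|r-r_1|<\delta$, $0\le z<\delta$.

Choose a point $(r_1,z_0)$ with $z_0>0$ small. In each solution introduce geodesic polar coordinates about this point, with metric $ds^2+C^2d\vartheta^2$ and with the ray $\vartheta=0$ pointing straight at the brane. Near this ray the two branes are smooth curves $s=\zeta_i(\vartheta)$, $i=1,2$, with
\be
\zeta_i(0)=z_0,\qquad \partial_\vartheta\zeta_i(0)=0 .
\label{initial}
\ee
The functions $(C,N,B)$ of the two solutions agree on a small half disc. By analyticity in normal coordinates they agree on the full disc. By analyticity along each ray they then agree for all $s\le\min(\zeta_1,\zeta_2)$. Let $W_i$ denote these functions together with their first and second derivatives. The $W_i$ are smooth and coincide at $s=\min(\zeta_1,\zeta_2)$, so
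\be
|W_1(\zeta_1,\vartheta)-W_2(\zeta_2,\vartheta)|\le {\rm const}\,|\zeta_1-\zeta_2| .
\label{lipschitz}
\ee

Next we write \eqref{stress} as a differential equation for $\zeta$. Let $e$ be the unit tangent of the curve toward increasing $r$, and $n$ its unit normal into the bulk. Then $r=B$ and
\begin{gather}
\sqrt f=e(B),\qquad \sqrt f\,\nu=e(N)/N, \nonumber\\
k=n(B)/B,\qquad k_t=n(N)/N .
\end{gather}
By \eqref{rr}, $p_r$ depends only on $W$ and on the direction of the curve. Turning that direction by an angle $\chi$ gives $\partial_\chi e=n$ and $\partial_\chi n=-e$, and so
\be
\kappa\,\partial_\chi p_r=\frac{2\sqrt f}{r}\Big[k_t+k-1+r\nu\big(k-\tfrac12\big)\Big].
\ee
For $\lambda=0$ the bracket is $D$. The implicit function theorem then solves $p_r=0$ for $\partial_\vartheta\zeta$ as a smooth function of $W$.

For $\lambda\ne0$ we use the angular component of \eqref{junction}. By the Gauss equation, $G^{(4)\theta}{}_\theta$ equals $-(k_tk_r+k_tk+k_rk)$ plus bulk curvature terms. Hence
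\be
\kappa p_\perp=-(k_t+k-1)\,k_r+\dots ,
\ee
where the omitted terms depend only on $W$ and the direction. Now $k_r$ is the geodesic curvature of the curve, which is linear in $\partial_\vartheta^2\zeta$ with a nonzero coefficient. Since $D\ne0$, Eq.~\eqref{stress} gives $\partial^2_\vartheta\zeta$ as a smooth function of $\partial_\vartheta\zeta$ and $W$.

In either case the function is the same for both solutions, because they share their data at $r_1$. Equations \eqref{initial} and \eqref{lipschitz} and Gr\"onwall's inequality give $\zeta_1=\zeta_2$ near $\vartheta=0$. The solutions therefore agree beyond $r_1$, contrary to the choice of $J$. Thus $J=I$, and \eqref{junction} shows that the sources agree.

As an application, {\it a regular perfect fluid star cannot have a Schwarzschild-de Sitter metric of nonzero mass in any empty interval.} Replacing $ds^2_{\rm dS}$ in \eqref{background} by that metric gives an empty solution with $D=-\beta\ne0$. The star would have to coincide with it all the way in to its horizon or singularity.

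\subsection{Weak source on the brane}
\label{weak}

From here on we work to leading order in
\be
\epsilon=\max\big(\sqrt{GM/R},\,R/r_0\big)\ll1 ,
\ee
where $R$ is the size of the source, and we estimate the neglected terms by power counting. We take $Hr_0\lesssim1$, $|\beta|\sim1$ and $\rho\ge0$, with stresses of order $\epsilon^2\rho$.

We drop the stresses in \eqref{gauss} and the $r\nu$ term in \eqref{codazzi}, both of relative order $\epsilon^2$. Then $x=u-g/2$ and $y=(ru)'-g/2$, and \eqref{gauss} becomes
\be
\frac{\big[r^3(2u^2-3\beta u)\big]'}{r^2}=\kappa\rho+\frac32\big(g^2-\beta g\big).
\ee
We integrate from the center and choose the root that tends to the background:
\begin{gather}
u=\tfrac34\beta\,(1-S), \label{u}\\
\tfrac94\beta^2S^2=2\beta^2+\frac{4GM(r)}{r^3}+\big\langle(g-\beta/2)^2\big\rangle , \label{S}
\end{gather}
with $S>0$. The right side of \eqref{S} is positive, so the two roots never meet. Since $\av{y+2x}=3u-\frac32\av g$, Eq.~\eqref{force} gives
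\be
F=\frac r4\Big[\av g+\frac32\beta\,(1-S)\Big].
\label{F}
\ee
This is the solution of \cite{DMS} in different variables. For $g=0$, $S$ reduces to
\be
S_0=\sqrt{1+\frac{r_*^3}{r^3}},\qquad r_*^3=\frac{16\,GM(r)\,r_0^2}{9\beta^2},
\ee
where $r_*$ is the Vainshtein radius, and \eqref{F} becomes the screened force of \cite{LS,KS}.

In a cavity $M(r)=0$, and $g$ is the only source in \eqref{S}. The product $r_0g$ can be large even when $\epsilon$ is small, so we must not expand in it.

\section{Forces exerted by mass shells}
\label{shells}

We now fix $g(r)$ by requiring the source to be isolated, so that its field decays into the bulk and no five-dimensional tidal field is imposed from afar. We then find the force inside one shell, the dependence of the exterior force on the profile, and the effect of surrounding shells on a galaxy.

\subsection{Determining $g(r)$}

The bulk solution we need is that of \cite{Tanaka,KS}. It can be obtained briefly from the $tt$ vacuum equation, which says that $N$ is harmonic on a static slice. Use nearly Cartesian coordinates $(\bm r,Z)$ on the slice, with $Z$ harmonic. In the background $N=1+hZ$, and the brane lies at $Z\simeq-hr^2/2$. With a source we write
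\be
N=1+hZ+\varphi,\qquad Z_{\rm brane}\simeq-\tfrac12hr^2-\xi(r),
\ee
where $\varphi$ is harmonic and of order $GM/R$.

The bending $\xi$ adds $\xi'/r$ to $k$. Thus $\xi'=ru$, up to terms of order $GM/R$ from the perturbed bulk metric. By \eqref{u} the slope of the brane is $O(\epsilon)$. With relative error $O(\epsilon)$, $\varphi$ therefore solves the flat Laplace equation in the half space $Z>0$, and on its boundary
\be
g=\partial_Z\varphi,\qquad \varphi=\Phi+h\xi .
\ee
Here $\Phi$ is the perturbation of $\ln N$ on the brane, so that $\Phi'=GM/r^2-F$.

Define an effective mass by $r^2\varphi'=G{\cal M}(r)$ on the brane. Equations \eqref{u} and \eqref{F} give
\be
G{\cal M}=GM-\tfrac12\beta r^3u-\tfrac14r^3\av g .
\label{Mfull}
\ee
In this relation, unlike in \eqref{F}, we can neglect $g$, as we check below. The result is
\be
{\cal M}(r)=M(r)\Big[1+\frac{2}{3(1+S_0)}\Big].
\label{Meff}
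\ee

The decaying harmonic extension of the boundary value is $e^{-Z|\nabla|}\varphi$, where $|\nabla|=\sqrt{-\nabla^2}$ acts along the brane. Hence $g=-|\nabla|\varphi=|\nabla|^{-1}\nabla^2\varphi$. The kernel of $|\nabla|^{-1}$ is $1/(2\pi^2|\bm r-\bm s|^2)$. Averaging over angles, we find
\begin{gather}
g(r)=\int_0^\infty{\cal G}(r,s)\,d{\cal M}(s), \nonumber\\
{\cal G}(r,s)=\frac{G}{\pi rs}\ln\left|\frac{s+r}{s-r}\right| .
\label{g}
\end{gather}
Equations \eqref{S}, \eqref{F}, \eqref{Meff} and \eqref{g} give the force of any spherical source by quadratures, with no free function.

Equation \eqref{g} gives $g\sim GM/R^2$ near the source and $g\sim GM/r^2$ outside it. The terms dropped from \eqref{Mfull} therefore change ${\cal M}$ by $O(\epsilon M)$ near the source and by $O(\epsilon M+Mr/r_0)$ outside. Since ${\cal G}$ falls as $s^{-2}$, they change $g$ near the source by a fraction $O(\epsilon)$, as assumed.

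The function \eqref{Meff} increases with $r$ at fixed $M$. At fixed $r$ it obeys
\be
1<\frac{\partial{\cal M}}{\partial M}=1+\frac1{3S_0}\le\frac43 .
\label{dM}
\ee
So $d{\cal M}\ge0$, and {\it $g$ is positive on both branches.} For comparison, the model of \cite{DMS} has $g=-\sqrt{2GM/R^3}$ inside a shell.

\subsection{A single shell}

Let $\sigma^2=\av{g^2}-\av g^2$. In a cavity, \eqref{F} can be written as
\begin{multline}
F=\frac r4\Big[\av g+\tfrac32\beta\\
-\sgn(\beta)\sqrt{\big(\av g+\tfrac32\beta\big)^2+\sigma^2-4\beta\av g}\;\Big].
\label{cavity}
\end{multline}
For $\beta<0$ the radicand is $\frac94\beta^2+|\beta|\av g+\av{g^2}$, which is at least $(\frac32|\beta|+\frac13\av g)^2$. For $\beta>0$ the sign of $F$ can be read off directly. For a shell of any profile we obtain
\begin{align}
&F\ge\frac{r\av g}{3r_0}>0 &&(\beta<0), \nonumber\\
&\sgn F=\sgn\big(4\beta\av g-r_0\sigma^2\big) &&(\beta>0).
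\label{sign}
\end{align}
On the self-accelerating branch a test particle is always pulled toward the wall. On the normal branch the mean of $g$ pulls it outward and the variance of $g$ pushes it inward.

Now take a thin shell of mass $M$ and radius $R$. Equations \eqref{Meff} and \eqref{g} give $g=cM{\cal G}(r,R)$ inside it, with $c=1$ for $R\ll r_*$ and $c=4/3$ for $R\gg r_*$. With $v=r/R$ and $L=\ln[(1+v)/(1-v)]$,
\begin{gather}
g=\frac{cGM}{\pi R^2}\frac Lv=\frac{2cGM}{\pi R^2}\sum_{n\ge0}\frac{v^{2n}}{2n+1}, \label{thin}\\
\av g=\frac{3cGM}{\pi R^2v^3}\Big[v-\tfrac12(1-v^2)L\Big].
\end{gather}
The singularity at the wall is square integrable, with $\int_0^1L^2dv=\pi^2/3$. At $r=R$ we therefore have
\be
\av g=\frac3\pi\,\frac{cGM}{R^2},\qquad \av{g^2}^{1/2}=\frac{cGM}{R^2}.
\label{wall}
\ee
By \eqref{sign}, the normal-branch force at the wall changes sign when $R$ equals
\be
R_c=\left[\frac{\pi^2-9}{12\pi|\beta|}\,GMr_0\right]^{1/2}.
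\label{Rc}
\ee
We have set $c=1$ because $R_c\ll r_*$. For a solar mass, with $r_0=10^{10}$\,pc and $\beta=1$, $R_c$ is about $700$\,AU.

For $R\gg R_c$ we may expand \eqref{cavity} in $r_0g$. On both branches
\be
F=\frac{r\av g}{3r_0}=\frac{cGM}{\pi r_0R}\;\frac{v-\frac12(1-v^2)L}{v^2}.
\label{large}
\ee
Vainshtein screening of the shell thus reduces this force only by a factor $3/4$.

Linear theory provides a check when $R\gg r_*$. The linearized potential of a point mass \cite{DGP} contains the term $-(8GM/3\pi r_0)\ln r$. Averaging it over the shell gives $F=8GMr/(9\pi r_0R^2)$ near the center, in agreement with \eqref{large} at $c=4/3$.

For $R\ll R_c$ the quadratic terms dominate, and the force at the wall is
\be
F(R)=\Big(\frac3\pi-\sgn\beta\Big)\frac{GM}{4r_0R}.
\label{small}
\ee
A treatment that keeps $g$ only in the linear terms misses this regime.

To locate the reversal we show that $\sigma^2/m$ increases with $r$, where $m=\av g$. From $r\av X'=3(X-\av X)$ we get
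\begin{gather}
r(\sigma^2)'=3\big[(g-m)^2-\sigma^2\big], \nonumber\\
r\Big(\frac{\sigma^2}{m}\Big)'=\frac{3g}{m^2}\Big[\frac mg(g-m)^2-\sigma^2\Big].
\label{mono}
\end{gather}
For a monomial $r^{2n}$ with $n\ge1$, the ratio $\sigma^2/(g-m)^2$ is $3/(4n+3)$. The series \eqref{thin} has positive coefficients, so the triangle inequality gives $\sigma^2\le\frac37(g-m)^2$. The last bracket in \eqref{mono} is therefore positive when $g/m<7/3$.

The same inequality shows that $\sigma^2$ increases, so \eqref{wall} gives $\sigma^2\le\frac14(\pi^2-9)g(0)^2$. When $g/m\ge7/3$, the first term in the bracket is at least $\frac{16}{21}m^2\ge\frac{16}{21}g(0)^2$. The bracket is again positive.

Since $\sigma=0$ at the center, the normal-branch force is outward throughout the cavity if $R>R_c$. {\it If $R<R_c$ it changes sign exactly once, and points from both sides toward a sphere inside the cavity.}

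\subsection{Dependence on the profile}

Compare two sources of equal total mass, both contained within radius $R$. By \eqref{Meff}, the difference $\Delta{\cal M}$ vanishes for $s>R$. For $s<r$, integrating \eqref{g} gives
\be
\av{{\cal G}(\cdot,s)}=\frac{6G}{\pi r^2}\Big[1-\sum_{n\ge1}\frac{(s/r)^{2n}}{4n^2-1}\Big].
\ee
At exterior radii of order $R$, Eq.~\eqref{S} shows that $g/S=O(\epsilon)$. We may then linearize \eqref{F} in $g$ and find
\be
\Delta F=-\frac{3G}{2\pi r_0r}\Big(1+\frac1{3S_0}\Big)\sum_{n\ge1}\frac{\int s^{2n}\,d\Delta{\cal M}}{(4n^2-1)\,r^{2n}} .
\label{moments}
\ee
Every even moment of $\Delta{\cal M}$ appears. If $\Delta F$ vanishes on an interval, all the moments vanish. Then $\Delta{\cal M}=0$, and \eqref{dM} gives $\Delta M=0$. This is the weak-field counterpart of section \ref{exterior}. It is an instance of the antilocality of square roots of Laplace operators, which goes back to \cite{SG}.

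We can also check the condition $D\ne0$ used in that section. For weak fields
\be
D\simeq\tfrac12 g-\tfrac14\beta\,(1+3S).
\ee
This is always positive on the self-accelerating branch. On the normal branch \eqref{S} gives $3\beta S>4\sqrt{GM(r)/r^3}$, so $D<0$ wherever $g<\beta/2+2\sqrt{GM(r)/r^3}$. That covers solid stars, for which $g$ is a fraction $O(\epsilon)$ of the square root. It also covers hollow bodies with $r_0g\ll1$. The condition can fail near the inner wall of a normal-branch shell with $R\lesssim R_c$. The exact result then determines the source down to the outermost zero of $D$.

\subsection{Multiple shells}

Start from any spherical source, and add a positive mass distribution $\Delta M(s)$ at radii $s>r$. The enclosed mass at $r$ is unchanged, so the force there changes only through $g$. By \eqref{S} and the triangle inequality, $\frac32|\beta\,\Delta S|\le\av{(\Delta g)^2}^{1/2}$. Equation \eqref{F} then gives
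\be
|\Delta F|\le\frac{r}{2r_0}\av{(\Delta g)^2}^{1/2}.
\ee

The series in \eqref{thin} shows that for $s>r$ the kernel ${\cal G}$ decreases with $s$ and increases with $r$. Integrating \eqref{g} by parts and using \eqref{dM}, we get $0\le\Delta g\le\frac43\int{\cal G}\,d\Delta M$. From \eqref{wall} we also have $\av{{\cal G}(\cdot,s)^2}^{1/2}\le G/s^2$. Therefore
\be
|\Delta F(r)|\le\frac{2r}{3r_0}\int_{s>r}\frac{G\,d\Delta M(s)}{s^2}.
\label{bound}
\ee
This leading-order bound holds on both branches, for any number of shells, and whether or not they are screened. Equations \eqref{large} and \eqref{small} show that only its numerical coefficient could be improved.

As an example, take the mock galactic neighborhood of \cite{DMS} with $r_0=10^{10}$\,pc. It consists of shells of mass $10^{12}$, $10^{15}$ and $10^{17}M_\odot$ at radii $10^5$, $3\times10^6$ and $3\times10^7$\,pc. For each shell, $g(0)$ is less than one percent of the magnitude assumed there. The two outer shells have $\sum M_i/R_i^2\simeq220\,M_\odot\,{\rm pc}^{-2}$. Between the galaxy and the cluster, their effect relative to the Newtonian pull of the galaxy obeys
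\be
\frac{|\Delta F|}{GM_{\rm gal}/r^2}\lesssim1.5\times10^{-5}\Big(\frac{r}{10^5\,{\rm pc}}\Big)^3 .
\ee
The environment is negligible at the edge of the galaxy, and is at most a percent-level effect at $1$\,Mpc.

\section{Conclusions}
\label{con}

The violation of BT anticipated in \cite{DMS} cannot be removed by a better understanding of the bulk. For every smooth static spherical solution, a shell of nonzero mass exerts a force in its interior. Where $D\ne0$, the exterior metric of a fluid source fixes its whole density profile. Both statements are exact and hold on either branch.

The theory nevertheless remains calculable. For a weak isolated source the bulk determines $g(r)$ through \eqref{g}, and the influence of exterior matter is limited by \eqref{bound}. This gives an error estimate for the common practice of ignoring that matter. The cavity also has its own nonlinear scale, $R_c\propto\sqrt{GMr_0}$, which lies far inside the Vainshtein radius. Below it the two branches give forces of opposite sign near the wall.

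Our exact results describe any smooth solution, but we have not proved that such solutions exist. The explicit forces are leading terms of a weak-field expansion. We have also not considered stability or departures from spherical symmetry. The reversal on the normal branch depends on the small difference between $3/\pi$ and $1$, so it would be of interest to see how sensitive it is to the shape of the shell.

\end{document}
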